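\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\qeed}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof of the Characterization of $\rho$-Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user must report a function of finite-valued data correctly with probability at least $\rho$, and wants the data itself to be as hard to guess as possible. Nageswaran and Narayan determined the largest guessing error that the user can force, by exhibiting a randomized response and verifying its optimality. We give a shorter proof that needs no such verification. A ceiling on the joint distribution of data and response is chosen first, and is then lowered until it has the mass required of a row. This produces their response, and shows it to be optimal for all $\rho$ at once. The same step yields their result on privacy for a predicate of the data. We also give short proofs of their three theorems on multiple independent responses, sharpening two of them, and find the limiting privacy for $\rho\leq 0.5$.
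\end{abstract}

\section{Introduction}

Suppose that a user holds data $X$, drawn from a known probability mass function (pmf) on a finite set, and that a querier asks for the value $f(X)$ of a fixed function. The user may randomize the answer, provided that for every data value the answer is correct with probability at least $\rho$. The querier then tries to guess $X$. The largest probability of a wrong guess that the user can enforce is called $\rho$-privacy. Nageswaran and Narayan~\cite[Theorem 2]{NP19} found its exact value, along with an explicit ``add-noise'' response that attains it.

We give a simpler proof of this theorem in its entirety, including the optimality of that particular response. The argument carries over to privacy for a predicate of the data~\cite[Proposition 3]{NP19}. We also prove, in a few lines each, the converse and the two achievability theorems for $n$ independent responses~\cite[Theorems 4--6]{NP19}, the first two with better bounds. Finally, we show that the scheme of~\cite{NP19} for $\rho\leq 0.5$ is asymptotically optimal, which was left undecided there. No result of~\cite{NP19} is assumed.

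The simplification comes from reversing the order of the argument. In~\cite{NP19}, the response is written down first. Each maximum in the querier's probability of success is then split in two, and the comparison of the parts is recast as an inequality for odds. That inequality is checked by passing to the most likely data value and comparing partial sums, with three ranges of $\rho$ treated in turn. The predicate result uses a second response, with a verification of its own in an appendix. We start instead from a vector, a \emph{ceiling}, whose total mass is the desired probability of success. Each row of the response is obtained by lowering the ceiling, so that it lies under the ceiling by construction. No off-diagonal entry has to be computed or compared, there are no cases, and both responses of~\cite{NP19} arise in the same way.

The ingredients have precedents. That a guessing probability is the least mass of a dominating measure is the elementary classical case of the operational meaning of conditional min-entropy~\cite{KRS09}. Choosing a measure on the outputs first, and then treating each row of a mechanism separately, is a device used by Liao, Kosut, Sankar and Calmon~\cite{LKSC18} under hard distortion constraints. It also underlies the water-filling lemma of Wu, Wagner and Suh~\cite{WWS20} for maximal leakage. Our contribution is to apply it to $\rho$-recoverability, where it reduces achievability to choosing a point on a line segment. A related tradeoff between two guessing probabilities is studied in~\cite{ADAL17}. The later work~\cite{NP23} on list privacy extends the converse of~\cite{NP19}, and proves achievability when $f$ is binary-valued. For general $f$, the proof in~\cite{NP19} is the only earlier one that we know.

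Section~\ref{sec:prelim} sets out the model. The main proof is in Section~\ref{sec:single}, followed by its version for predicates. Section~\ref{sec:multiple}, which is not needed for the main proof, treats multiple responses. Section~\ref{sec:discussion} records what is shared with the original argument and what is left open.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a random variable (rv) with a positive pmf $P_X$ on a finite set $\cX$, and let $f$ map $\cX$ onto $\cZ=\{0,\ldots,k-1\}$, $k\geq 2$. Fix $0\leq\rho\leq 1$. The first two definitions are from~\cite{NP19}.

\begin{definition}
A \emph{$\rho$-recoverable query response} ($\rho$-QR) is a $\cZ$-valued rv $Z$ whose conditional pmf $W(i|x)=P(Z=i|X=x)$ satisfies $W(f(x)|x)\geq\rho$ for all $x\in\cX$. It is the \emph{add-noise} $\rho$-QR $V$, for a stochastic matrix $V:\cZ\to\cZ$, if
\[
Z=f(X)+N \bmod k,\qquad P(N=i|X=x)=V\big(i+f(x)\bmod k\,\big|\,f(x)\big).
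\]
In that case $W(i|x)=V(i|f(x))$.
\end{definition}

\begin{definition}
The \emph{privacy} of a $\rho$-QR is $\pi_\rho(W)=\min_g P(g(Z)\neq X)$, the minimum being over $g:\cZ\to\cX$. For an add-noise $\rho$-QR, the same number is also written $\pi_\rho(V)$. The maximum of $\pi_\rho(W)$ over all $\rho$-QRs is the \emph{$\rho$-privacy} $\pi(\rho)$.
\end{definition}

Inequalities, maxima and minima of vectors are taken coordinatewise. The \emph{mass} $|c|$ of a nonnegative vector $c$ is the sum of its coordinates.

\begin{definition}
For finite-valued rvs $A$ and $Z$, a vector $c$ is a \emph{ceiling} for $(A,Z)$ if $P(A=a,Z=\cdot\,)\leq c$ for every $a$.
\end{definition}

If $c$ is a ceiling, every estimator $g$ satisfies
\begin{equation}
\label{eq:ceiling}
P\big(g(Z)=A\big)=\sum_z P\big(A=g(z),\,Z=z\big)\leq |c|.
\end{equation}

\section{$\rho$-Privacy for One Query Response}
\label{sec:single}

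Let $x^*$ be a most likely element of $\cX$, and let $x_i^*$ be a most likely element of $f^{-1}(i)$. Set
\[
p_i=P_X(x_i^*),\qquad p=(p_i)_{i\in\cZ},\qquad S=|p|,\qquad
\rho_c=\frac{P_X(x^*)}{S}=\frac{\max_i p_i}{S},\qquad \sigma=\max\{\rho_c,\rho\}\leq 1.
\]
Let $V_o(\cdot|j)$ be the pmf that puts probability $\sigma$ on $j$ and is proportional to $p$ elsewhere, and let $W_o(\cdot|x)=V_o(\cdot|f(x))$. These are the $\rho$-QRs of~\cite{NP19}. Written out, $V_o(i|j)=(1-\sigma)p_i/(S-p_j)$ for $i\neq j$, but we shall not use this formula.

\begin{theorem}[{\cite[Theorem 2]{NP19}}]
\label{thm:main}
For every $0\leq\rho\leq 1$,
\[
\pi(\rho)=1-\max\Big\{P_X(x^*),\ \rho\sum_{i\in\cZ}P_X(x_i^*)\Big\}=1-\sigma S.
\]
This value is attained by the $\rho$-QR $W_o$ and by the add-noise $\rho$-QR $V_o$.
\end{theorem}

\noindent\textit{Proof}:

\noindent\textit{Converse}: Under any $\rho$-QR $W$, the estimator $g\equiv x^*$ is correct with probability $\rho_cS$, and the estimator $g(i)=x_i^*$ with probability $\sum_i p_iW(i|x_i^*)\geq\rho S$. So $\pi_\rho(W)\leq 1-\sigma S$.

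\smallskip
\noindent\textit{Achievability}: Fix $j\in\cZ$. In the vector $\sigma p$, keep coordinate $j$ and shrink the others toward zero by a common factor. The mass falls continuously from $\sigma S\geq p_j$ to $\sigma p_j\leq p_j$; stop when it equals $p_j$. The vector reached, divided by $p_j$, is a pmf that puts $\sigma$ on $j$ and is proportional to $p$ elsewhere, so it is $V_o(\cdot|j)$. Thus, for $x\in f^{-1}(j)$,
\begin{equation}
\label{eq:under}
P_X(x)W_o(\cdot|x)\leq p_jV_o(\cdot|j)\leq\sigma p.
\end{equation}
Hence $\sigma p$ is a ceiling for $(X,Z)$, and~\eqref{eq:ceiling} gives $\pi_\rho(V_o)=\pi_\rho(W_o)\geq 1-\sigma S$.\qeed

\medskip
\noindent\textit{Remark}: The ceiling need not be guessed. Looking at the rows $x_i^*$ and $x^*$ shows that any ceiling $c$ of any $\rho$-QR has $c\geq\rho p$ and $|c|\geq P_X(x^*)$. The smallest multiple of $p$ with these two properties is $\sigma p$.

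\medskip
Suppose next that the querier tries to guess a predicate $Y=h(X)$, where $h$ maps $\cX$ onto a set $\cY$. \emph{Predicate $\rho$-privacy} $\pi'(\rho)$ is the maximum over $\rho$-QRs of $\min_gP(g(Z)\neq Y)$. Set
\[
a_y=P\big(Y=y,\,f(X)=\cdot\,\big),\qquad p'=\max_{y\in\cY}a_y,\qquad S'=|p'|,\qquad
\rho_c'=\frac{\max_yP_Y(y)}{S'},
\]
and $\sigma'=\max\{\rho_c',\rho\}$. Since $P_Y(y)=|a_y|\leq S'$, we have $\sigma'\leq 1$.

\begin{proposition}[{\cite[Proposition 3]{NP19}}]
\label{prop:predicate}
For every $0\leq\rho\leq 1$, $\pi'(\rho)=1-\sigma'S'$.
\end{proposition}

\noindent\textit{Proof}: The best constant guess is correct with probability $\rho_c'S'$. Guessing, when $Z=i$, a value $y_i$ with $a_{y_i}(i)=p_i'$ is correct with probability at least $\sum_iP(Y=y_i,f(X)=i,Z=i)\geq\rho S'$. This is the converse.

For achievability, fix $y$ and lower $\sigma'p'$ along the line segment to $\sigma'a_y$. The mass falls from $\sigma'S'\geq P_Y(y)$ to $\sigma'P_Y(y)$, so some point $b_y$ of the segment has mass $P_Y(y)$. As $b_y\geq\sigma'a_y$, we can write
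\[
b_y=\sigma'a_y+(1-\sigma')P_Y(y)R_y
\]
for some pmf $R_y$ on $\cZ$. Given $X=x$, let the user report $f(x)$ with probability $\sigma'$, and otherwise report a sample from $R_{h(x)}$. This is a $\rho$-QR, and $P(Y=y,Z=\cdot\,)=b_y\leq\sigma'p'$. Now apply~\eqref{eq:ceiling}.\qeed

\medskip
\noindent\textit{Remark}: If $\sigma'<1$, then $R_y$ is proportional to $p'-a_y$; if $\sigma'=1$, then $Z=f(X)$. The response just constructed is therefore the one called $W_o'$ in~\cite{NP19}.

\section{$\rho$-Privacy for Several Independent Query Responses}
\label{sec:multiple}

Let $Z_1,\ldots,Z_n$ be $\rho$-QRs with matrices $W_1,\ldots,W_n$, conditionally independent given $X$. Their privacy is the least probability of error in estimating $X$ from $Z^n=(Z_1,\ldots,Z_n)$; randomizing the estimator cannot reduce it. Its maximum over $W_1,\ldots,W_n$, which exists by compactness, is denoted by $\pi_n(\rho)$. When each response is the add-noise $\rho$-QR $V$, the privacy is denoted by $\pi_\rho(V^n)$.

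Let $B$ be a binomial rv with parameters $n$ and $\rho$, and set
\[
\epsilon_n=P(B<n/2)+\tfrac12P(B=n/2).
\]
The bounds in~\cite{NP19} are stated in terms of $\beta_n=P(B\leq\lfloor n/2\rfloor)$, and $\epsilon_n\leq\beta_n\leq 2\epsilon_n$.

\subsection{Converse}

\begin{theorem}
\label{thm:converse}
For $0\leq\rho\leq 1$ and $n\geq 1$,
\[
\pi_n(\rho)\leq 1-S+S\min\{1-\rho_c,\ 1-\rho,\ \epsilon_n\}.
\]
\end{theorem}

\noindent\textit{Remark}: This implies~\cite[Theorem 4]{NP19}, which has $\beta_n$ in place of $\epsilon_n$. Counting majorities is the idea used there too. The standard coupling of Bernoulli rvs replaces its expansion and cancellation of terms.

\medskip
\noindent\textit{Proof}: The first two terms in the minimum come from Theorem~\ref{thm:main} applied to $Z_1$. For the third, let the querier choose $I$ uniformly among the most frequent symbols of $Z^n$ and guess $x_I^*$. Given $X=x_i^*$, the number $L$ of responses equal to $i$ is distributed as $\sum_t\mathbf 1\{\xi_t\leq W_t(i|x_i^*)\}$, with the $\xi_t$ independent and uniform on $[0,1]$. This sum is at least $\sum_t\mathbf 1\{\xi_t\leq\rho\}$, which is distributed as $B$. The symbol $i$ wins outright if $L>n/2$, and shares first place with at most one other symbol if $L=n/2$. Hence
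\[
P(I=i|X=x_i^*)\geq\tfrac12P(B>n/2)+\tfrac12P(B\geq n/2)=1-\epsilon_n.
\]
Multiply by $p_i$ and sum over $i$.\qeed

\subsection{Achievability}

As in~\cite{NP19}, label the function values from now on so that $p_0\geq p_1\geq\cdots\geq p_{k-1}$. For an add-noise $\rho$-QR $V$ used $n$ times, let $U_j$ be the $n$-fold product of the pmf $V(\cdot|j)$. The least ceiling for $(X,Z^n)$ is $\max_jp_jU_j$, and with it the maximum a posteriori estimator attains equality in~\eqref{eq:ceiling}. Thus
\begin{equation}
\label{eq:least}
1-\pi_\rho(V^n)=\Big|\max_{j\in\cZ}p_jU_j\Big|.
\end{equation}
Both schemes below are taken from~\cite{NP19}.

\subsubsection{The range $0.5<\rho\leq 1$}
Let $V_1(\cdot|j)$ put probability $\rho$ on $j$. The remaining $1-\rho$ goes to $j-1$ if $j$ is odd, and to $j+1\bmod k$ if $j$ is even.

\begin{theorem}
\label{thm:high}
For $0.5<\rho\leq 1$ and $n\geq 1$,
\[
\pi_\rho(V_1^n)\geq 1-S+2\epsilon_n\sum_{j\ \mathrm{odd}}p_j.
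\]
\end{theorem}

\noindent\textit{Remarks}:
\begin{enumerate}[(i)]
\item This implies~\cite[Theorem 5]{NP19}, which has $\beta_n$ in place of $2\epsilon_n$. For odd $n$, the last term is doubled.
\item Suppose that $k$ is even and $p_{j-1}=p_j$ for all odd $j$; the latter holds if $P_X$ is uniform. Then Theorems~\ref{thm:converse} and~\ref{thm:high} meet, and $\pi_n(\rho)=1-S+S\epsilon_n$ for every $n$ and every $\rho>0.5$.
\end{enumerate}

\smallskip
\noindent\textit{Proof}: For odd $j$, the pmfs $U_{j-1}$ and $U_j$ are supported in $\{j-1,j\}^n$. Their overlap, familiar from binary hypothesis testing, is
\begin{equation}
\label{eq:overlap}
\big|\min\{U_{j-1},U_j\}\big|=\sum_{l=0}^n\binom nl\min\big\{\rho^l(1-\rho)^{n-l},\ \rho^{n-l}(1-\rho)^l\big\}=2\epsilon_n,
\end{equation}
because the summand is symmetric under $l\mapsto n-l$ and equals $P(B=l)$ for $l\leq n/2$. Since $p_{j-1}\geq p_j$, the identity $\max\{u,v\}=u+v-\min\{u,v\}$ gives
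\[
\big|\max\{p_{j-1}U_{j-1},\,p_jU_j\}\big|\leq p_{j-1}+p_j-2\epsilon_np_j.
\]
The maximum in~\eqref{eq:least} is at most the sum of these pairwise maxima, plus the unpaired vector $p_{k-1}U_{k-1}$ if $k$ is odd. Its mass is therefore at most $S-2\epsilon_n\sum_{j\text{ odd}}p_j$.\qeed

\medskip
\subsubsection{The range $0\leq\rho\leq 0.5$}
Let $m=\min\{k,\lfloor 1/\rho\rfloor\}$, with $m=k$ if $\rho=0$. Cut $\cZ$ into consecutive blocks of $m$ symbols, the last possibly shorter. Let $V_2(\cdot|j)$ be uniform on the block containing $j$, so that $V_2(j|j)\geq 1/m\geq\rho$. Set
\[
S_m=\sum_{0\leq s<k/m}p_{sm}.
\]

\begin{theorem}[{\cite[Theorem 6]{NP19}}]
\label{thm:low}
For $0\leq\rho\leq 0.5$ and $n\geq 1$, $\pi_\rho(V_2^n)=1-S_m$.
\end{theorem}

\noindent\textit{Proof}: The pmfs $U_j$ coincide within a block and have disjoint supports for different blocks. Hence $\max_jp_jU_j=\sum_{0\leq s<k/m}p_{sm}U_{sm}$, and~\eqref{eq:least} applies.\qeed

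\subsection{Limiting Behaviour}

For $0.5<\rho<1$, Theorems~\ref{thm:converse} and~\ref{thm:high} give $2p_1\epsilon_n\leq\pi_n(\rho)-(1-S)\leq S\epsilon_n$. In~\eqref{eq:overlap}, bound each minimum above by the geometric mean (the Bhattacharyya bound), and bound the sum below by its term $l=\lfloor n/2\rfloor$. With $\gamma=2\sqrt{\rho(1-\rho)}$, this yields
\[
\sqrt{\frac{1-\rho}{\rho}}\,\frac{\gamma^n}{n+1}\leq 2\epsilon_n\leq\gamma^n.
\]
So $\pi_n(\rho)$ tends to $1-S$ with exponent $-\log\gamma$. This is the divergence $D(\mathrm{Ber}(0.5)\|\mathrm{Ber}(\rho))$ found in~\cite{NP19}. In the other range, the limit was not determined there.

\begin{proposition}
\label{prop:limit}
For $0\leq\rho\leq 0.5$, $\lim_n\pi_n(\rho)=1-S_m$.
\end{proposition}

\noindent\textit{Proof}: By Theorem~\ref{thm:low}, $\pi_n(\rho)\geq 1-S_m$. For each $n$, choose $W_1,\ldots,W_n$ (depending on $n$) that attain $\pi_n(\rho)$. Pass to a subsequence along which $\pi_n(\rho)$ tends to its upper limit and, for each $j\in\cZ$, the pmf $\frac1n\sum_tW_t(\cdot|x_j^*)$ tends to a pmf $u_j$.

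Group together the indices $j$ having the same $u_j$. Since $u_j(j)\geq\rho$, a group has at most $m$ members, so there are at least $k/m$ groups. Let $l_0<l_1<\cdots$ be their least members. The indices below $l_s$ all lie in the $s$ earlier groups, whence $l_s\leq sm$.

Let the querier guess $x^*_{l_s}$, where $u_{l_s}$ is nearest to the empirical pmf of $Z^n$. Given $X=x^*_{l_s}$, that empirical pmf has mean tending to $u_{l_s}$, and each of its coordinates has variance at most $1/n$. As the pmfs $u_{l_s}$ are distinct, Chebyshev's inequality shows that the guess is then correct with probability tending to $1$. Hence $1-\limsup_n\pi_n(\rho)\geq\sum_sp_{l_s}\geq S_m$.\qeed

\section{Discussion}
\label{sec:discussion}

Two things in the proof of Theorem~\ref{thm:main} are shared with~\cite{NP19}. One is the converse, which was already immediate. The other is the conclusion in~\eqref{eq:under} that $\sigma p$ is a ceiling for $W_o$. Every proof must imply it: the least ceiling for $W_o$ is at least $\sigma p$, so it has mass $\sigma S$ only if it equals $\sigma p$. What has changed is how this conclusion is reached. It now holds by construction, and rests only on $\sigma p_j\leq p_j\leq\sigma S$. The construction also relates the differing formulas for $W_o$ and $W_o'$ in~\cite{NP19}: each describes the point of prescribed mass on a segment descending from the ceiling.

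For $\rho\leq 0.5$, it was asked in~\cite[Section VI]{NP19} whether other conditionally independent responses can outperform $V_2$, and how good the upper bound $1-\sigma S$ is. Proposition~\ref{prop:limit} answers both questions in the limit. Once the function values are ordered by decreasing $p_j$, no scheme has a larger limiting privacy than $V_2$. The upper bound can be loose: for $X$ uniform on three points, $f$ one-to-one and $\rho=0.5$, it equals $1/2$, whereas the limit is $1/3$. We have not determined $\pi_n(\rho)$ for general $P_X$ and finite $n\geq 2$, nor have we revisited the comparison with repeated use of $V_o$ in~\cite[Section V]{NP19}.

\end{document}
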